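\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\bbR}{\mathbb R}
\numberwithin{equation}{section}

\begin{document}

\title[Equivariant splitting by a Hamiltonian flow]{A note on equivariant splitting of Poisson structures by a Hamiltonian flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53D17}
\keywords{Poisson manifolds; Splitting theorem; Group actions}

\begin{abstract}
We give a short proof of the equivariant Weinstein splitting theorem for compact Lie groups and arbitrary Poisson structures. The splitting coordinates are read off from the time-1 map of one explicit invariant Hamiltonian on the product of the manifold with a symplectic vector space.
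\end{abstract}
\maketitle

\section{Introduction}

The aim of this note is to derive the equivariant splitting theorem for Poisson structures from a single Hamiltonian flow. By a theorem of Weinstein \cite{weinstein}, a Poisson manifold $(P^n,\Pi)$ decomposes near each point $p$ into a symplectic factor and a factor whose Poisson structure vanishes at $p$. When a compact group of Poisson diffeomorphisms fixes $p$, one asks for a decomposition in which the group acts linearly on each factor.

Weinstein chooses his coordinates one conjugate pair at a time, and these choices break the symmetry. The equivariant statement has been reached in three other ways. 1) Miranda and Zung \cite[Theorem 1.1]{mz} join $\Pi$ to a product structure by means of Vorobiev's coupling tensors, apply Weinstein's theorem with a parameter, and average. Their path is smooth under a hypothesis on $\Pi$ which they call tameness. (See \cite{mmz} for a Nash--Moser approach to Hamiltonian actions.) 2) Frejlich and M\u{a}rcu\c{t} \cite[Theorem 2]{fm} remove this hypothesis. They prove a normal form theorem around Poisson transversals, using Poisson sprays, symplectic realizations and dual pairs. 3) Bursztyn, Lima and Meinrenken \cite{blm} (see also \cite{meinrenken}) obtain the same normal form by linearizing an Euler-like vector field and lifting its flow to $TP\oplus T^*P$. This is the simplest earlier proof that we know. In 2) and 3) the normal form is a gauge transform of a pulled-back Dirac structure, and it is turned into a product by an equivariant trivialization of a symplectic vector bundle and a Moser argument.

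We will keep the Poisson structure fixed and move a submanifold in a larger space. Let $N=\{u_1=\dots=u_{2k}=0\}$ be a transversal to the $2k$-dimensional symplectic leaf through $p$, and let $V$ be the tangent space of this leaf at $p$, with the corresponding linear coordinates $v_1,\dots,v_{2k}$. The manifold $P$ and its split model $N\times V$ both lie in $P\times V$, where their equations are $v=0$ and $u=0$. They are joined by the submanifolds
\begin{equation*}
(1-t)\,v=t\,u,\qquad 0\le t\le 1.
\end{equation*}
This motion is generated by an explicit invariant Hamiltonian, whose time-1 map is the splitting. We obtain in this way a self-contained proof of the following result.

\begin{thm}\label{thm:main}
Let a compact Lie group $G$ act smoothly by Poisson diffeomorphisms on a smooth Poisson manifold $(P^n,\Pi)$, and let $p$ be a fixed point at which $\Pi$ has rank $2k$. Then there are smooth coordinates $(x_1,\dots,x_k,y_1,\dots,y_k,z_1,\dots,z_{n-2k})$ centered at $p$ such that
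\begin{equation}\label{eqn:split}
\Pi=\sum_{i=1}^k\frac{\partial}{\partial x_i}\wedge\frac{\partial}{\partial y_i}
+\sum_{i,j}f_{ij}(z)\frac{\partial}{\partial z_i}\wedge\frac{\partial}{\partial z_j},
\qquad f_{ij}(0)=0,
\end{equation}
and such that $G$ acts linearly, leaving the subspaces $\{x=y=0\}$ and $\{z=0\}$ invariant.
\end{thm}

\begin{remark}
i) This is the theorem of Miranda and Zung without the tameness hypothesis. In this generality it is due to Frejlich and M\u{a}rcu\c{t}; our contribution is the proof. \\
ii) The proof uses linear algebra, the Haar integral, the inverse function theorem and the basic theory of ordinary differential equations. It needs no differential forms, Dirac structures or deformations of $\Pi$. It does not assume the theorems of Darboux and Weinstein, the existence of symplectic leaves, or the transverse Poisson structure. \\
iii) The proof applies unchanged to real analytic structures and actions. It also applies to holomorphic ones, with complex vector spaces and coordinates and with real time $t$. The compactness of $G$ serves only to linearize the action (Lemma \ref{lemma:linear}).
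\end{remark}

Section 2 contains a lemma on moving submanifolds by Hamiltonian flows. Theorem \ref{thm:main} is deduced from it in Section 3.

\vspace{3mm}

{\bf Sources of the ideas.} Lemma \ref{lemma:flow} is an explicit, equivariant form of the argument by which Weinstein \cite[\S 2]{weinstein} proves the \emph{uniqueness} of the transverse Poisson structure. The use of the Jacobi identity at the end of the proof is also his, and Lemma \ref{lemma:linear} is Bochner's averaging \cite{bochner}. Adjoining one canonical variable for each constraint is familiar from the conversion of second class constraints \cite{bt}. Exchanging two factors by a rotation is a standard device in topology, see e.g.\ \cite{atiyah}. The observation which we have not found in the literature is that Weinstein's uniqueness argument, applied in $P\times V$, proves the \emph{existence} of the splitting.

\section{Paths of constraints}

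We write $X_f=\{f,\cdot\}$ for the Hamiltonian vector field of a function $f$. The Jacobi identity says that $X_f$ is a derivation of the bracket. Hence the flow of a Hamiltonian, time-dependent or not, consists of Poisson diffeomorphisms. Tuples of functions are regarded as columns, and for two of them $\{a,b\}$ denotes the matrix with entries $\{a_i,b_j\}$. A dot denotes $\partial/\partial t$.

\begin{defn}
Let $o$ be a point of a Poisson manifold $M$. A \emph{path of constraints} at $o$ is a smooth family of maps $c_t:M\to\bbR^r$, $t\in[0,1]$, such that, for every $t$, $c_t(o)=0$ and the matrix $C_t=\{c_t,c_t\}$ is invertible at $o$.
\end{defn}

In Dirac's terminology \cite{dirac}, each $c_t$ is a system of second class constraints.

\begin{lemma}\label{lemma:flow}
Let $c_t$ be a path of constraints at $o\in M$. Suppose that a group $G$ acts on $M$ by Poisson diffeomorphisms, and that $c_t\circ g=A_gc_t$ for all $t$ and $g$, where $A:G\to GL(r,\bbR)$ is a representation. Then there is an equivariant Poisson diffeomorphism $\phi$ between invariant open neighborhoods of $o$ such that $\phi(o)=o$ and
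\begin{equation*}
c_0(q)=0\iff c_1(\phi(q))=0 .
\end{equation*}
\end{lemma}

\begin{proof}
Since $[0,1]$ is compact, the points at which all the $C_t$ are invertible form an open neighborhood $M'$ of $o$. On $M'$ put
\begin{equation}\label{eqn:H}
H_t=-\dot c_t^{\,T}\,C_t^{-1}\,c_t ,
\end{equation}
and let $\phi_t$ be the flow of $X_{H_t}$, with $\phi_0=\mathrm{Id}$. Both $c_t$ and $\dot c_t$ vanish at $o$, so $dH_t(o)=0$ and $o$ is stationary. The open set $U$ of points whose trajectory exists in $M'$ for $0\le t\le1$ therefore contains $o$. We take $\phi=\phi_1$ on $U$.

For $g\in G$ we have $\dot c_t\circ g=A_g\dot c_t$ and $C_t\circ g=A_gC_tA_g^T$. Thus $M'$ is invariant, and the matrices $A_g$ cancel in (\ref{eqn:H}), giving $H_t\circ g=H_t$. It follows that $U$ is invariant and $\phi$ is equivariant.

Dropping the index $t$, write $H=\sum_i a_ic_i$ with $a^T=-\dot c^{\,T}C^{-1}$, which means that $\sum_i a_i\{c_i,c_j\}=-\dot c_j$. By the Leibniz rule,
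\begin{equation*}
\dot c_j+\{H,c_j\}=\sum_i\{a_i,c_j\}\,c_i .
\end{equation*}
The left-hand side is the total derivative of $c_j$ along the flow. So for $q\in U$ the vector $c_t(\phi_t(q))$ solves a homogeneous linear differential equation in $t$. It vanishes at $t=0$ if and only if it vanishes at $t=1$.
\end{proof}

The next example is not needed for the proof, but it shows what the flow does.

\begin{example}
On $\bbR^{2k}\times\bbR^{2k}$ let $\{u,u\}=\{v,v\}=J$ and $\{u,v\}=0$, where
\begin{equation*}
J=\begin{pmatrix}0&I_k\\-I_k&0\end{pmatrix}.
\end{equation*}
Take $c_t=(1-t)v-tu$ and put $s=(1-t)^2+t^2$. Then $H_t=u^TJ^{-1}v/s$, and Hamilton's equations are $dv/dt=u/s$, $du/dt=-v/s$. Since $\int_0^1dt/s=\pi/2$, the map $\phi$ is the quarter turn $(u,v)\mapsto(-v,u)$.
\end{example}

\section{Proof of the equivariant splitting theorem}

The proof has three steps. We first linearize the action by coordinates $(u,w)$ in which $\{u,u\}=J$ holds at the single point $p$. We then adjoin variables $v$ for which $\{v,v\}=J$ holds everywhere, and move $\{v=0\}$ to $\{u=0\}$. Finally we check that this carries $(v,w)$ back to splitting coordinates on $P$.

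\subsection{First step: linear coordinates for the action} \hfill

\begin{lemma}\label{lemma:linear}
On an invariant neighborhood of $p$ there are coordinates $(u,w)\in\bbR^{2k}\times\bbR^{n-2k}$ centered at $p$ such that
\begin{equation*}
u\circ g=A_gu,\qquad w\circ g=B_gw,\qquad \{u,u\}(p)=J,\qquad A_gJA_g^T=J
\end{equation*}
for all $g\in G$, where $A$ and $B$ are linear representations of $G$.
\end{lemma}

\begin{proof}
The kernel $K\subset T_p^*P$ of the skew form $\Pi(p)$ is invariant. As $G$ is compact, $K$ has an invariant complement $L$, and $\Pi(p)$ is nondegenerate on $L$. Choose a chart $h$ centered at $p$ whose differentials at $p$ form a symplectic basis of $L$ followed by a basis of $K$. Then $d_p(h\circ g)=R_g\,d_ph$ for a block diagonal representation $R=A\oplus B$. On a small invariant neighborhood of $p$ define
\begin{equation*}
\tilde h=(u,w)=\int_G R_g^{-1}\,(h\circ g)\,dg ,
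\end{equation*}
where $dg$ is the Haar measure of total mass one. Invariance of the measure gives $\tilde h\circ g=R_g\tilde h$. Since $d_p\tilde h=d_ph$, the map $\tilde h$ is a chart near $p$ and $\{u,u\}(p)=J$. The last identity is the value at $p$ of $\{u,u\}\circ g=A_g\{u,u\}A_g^T$.
\end{proof}

From now on we replace $P$ by this neighborhood, and put $N=\{u=0\}\subset P$.

\subsection{Second step: moving $P\times\{0\}$ to $N\times V$} \hfill

Let $V=\bbR^{2k}$, with coordinates $v$, the constant bracket $\{v,v\}=J$, and the action $v\circ g=A_gv$. This action preserves the bracket because $A_gJA_g^T=J$. Give $M=P\times V$ the product Poisson structure and the diagonal action, and let $o=(p,0)$. Put
\begin{equation*}
c_t=(1-t)\,v-t\,u .
\end{equation*}
Then $c_t(o)=0$ and $c_t\circ g=A_gc_t$. Since $\{u,v\}=0$, we have
\begin{equation*}
\{c_t,c_t\}(o)=\big((1-t)^2+t^2\big)J ,
\end{equation*}
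which is invertible for every $t$. Lemma \ref{lemma:flow} gives an equivariant local Poisson diffeomorphism $\phi$ of $M$ which fixes $o$ and, near $o$, maps $\{c_0=0\}=P\times\{0\}$ onto $\{c_1=0\}=N\times V$.

\subsection{End of the proof} \hfill

The map $\psi(q)=\phi(q,0)$ is an equivariant local diffeomorphism from $(P,p)$ to $(N\times V,o)$, and $(v,w)$ are coordinates on $N\times V$. Hence
\begin{equation*}
\xi=v\circ\psi,\qquad z=w\circ\psi
\end{equation*}
are coordinates on $P$ centered at $p$, with $\xi\circ g=A_g\xi$ and $z\circ g=B_gz$. Writing $\xi=(x_1,\dots,x_k,y_1,\dots,y_k)$, we see that the action has the required form.

It remains to compute the brackets. The Hamiltonian vector field of $v_i$ is tangent to $N\times V$, because $\{v,u\}=0$. As $\phi$ is Poisson, the Hamiltonian vector field of $v_i\circ\phi$ is tangent to $P\times\{0\}$, so its $V$-component vanishes there. By the definition of the product structure, its $P$-component along $P\times\{0\}$ is the Hamiltonian vector field in $P$ of the function $(v_i\circ\phi)(\cdot,0)=\xi_i$. Thus $X_{v_i\circ\phi}(q,0)=(X_{\xi_i}(q),0)$. Applying this vector to $f\circ\phi$, where $f$ is any smooth function on $M$, we get
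\begin{equation*}
\{\xi_i,f\circ\psi\}_P(q)=\{v_i\circ\phi,f\circ\phi\}_M(q,0)=\{v_i,f\}_M(\psi(q)).
\end{equation*}
The choices $f=v_j$ and $f=w_j$ give
\begin{equation*}
\{\xi,\xi\}_P=J,\qquad \{\xi,z\}_P=0 .
\end{equation*}

In other words, $X_{x_i}=\partial/\partial y_i$ and $X_{y_i}=-\partial/\partial x_i$. These vector fields annihilate the coordinates $z$, hence also their brackets, by the Jacobi identity. So on a small invariant coordinate ball the functions $f_{ij}=\frac12\{z_i,z_j\}_P$ depend only on $z$, and $\Pi$ has the form (\ref{eqn:split}). Finally $f_{ij}(0)=0$, because the first sum in (\ref{eqn:split}) already has rank $2k$. Theorem \ref{thm:main} is proved. \hfill\qed

\end{document}
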